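\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Rm}{\mathcal{R}_{\min}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\less}{\setminus}
\newcommand{\claim}[2]{\medskip\noindent(#1)\ \ \emph{#2}}

\begin{document}
\title{Saturation numbers for $(K_3,\T_k)$-Ramsey-minimal graphs via vertex partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\T_k$ denote the family of $k$-vertex trees. A graph is $\Rm(K_3,\T_k)$-saturated if it has a red/blue edge-coloring with no red triangle and no blue member of $\T_k$, and loses this property whenever an edge is added. Rolek and Song proved that the least number of edges in such a graph on $n$ vertices is $\lfloor 5n/2\rfloor$ when $k=4$ and $n\ge18$, and is $\left(\frac32+\frac12\lceil k/2\rceil\right)n$ up to explicit additive constants when $k\ge5$. We give a short proof of both theorems, for the same ranges of $n$ and with smaller additive constants. The proof works with vertex partitions in place of edge-colorings, and a single construction gives all the upper bounds.
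\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs in this paper are finite and simple. We write $V(G)$, $e(G)$ and $\delta(G)$ for the vertex set, the number of edges and the minimum degree of a graph $G$, and $N_G(v)$ and $d_G(v)$ for the neighborhood and degree of a vertex $v$. For $X\subseteq V(G)$, the subgraphs induced on $X$ and on $V(G)\less X$ are $G[X]$ and $G\less X$. We shorten $X\less\{v\}$ to $X\less v$. Two disjoint vertex sets are \emph{complete to} each other if all edges between them are present.

The notation $G\to(H_1,\dots,H_t)$ means that, however the edges of $G$ are colored with $1,\dots,t$, some color $i$ contains a copy of $H_i$. If $H_i$ is a family of graphs, then a copy of any member will do. The graphs that are minimal with this property under taking subgraphs form the family $\Rm(H_1,\dots,H_t)$ of \emph{Ramsey-minimal} graphs. We call $G$ \emph{$\Rm(H_1,\dots,H_t)$-saturated} if it contains no member of this family, while $G+e$ contains one for each non-edge $e$. Equivalently, $G\not\to(H_1,\dots,H_t)$ and $G+e\to(H_1,\dots,H_t)$ for each non-edge $e$. The least number of edges in such a graph on $n$ vertices is $sat(n,\Rm(H_1,\dots,H_t))$. These graphs go back to a question of Ne\v{s}et\v{r}il, and the non-complete ones are also known as co-critical graphs (see~\cite{GSS}). Much of the work on their size is directed at the following conjecture.

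\begin{conj}[Hanson and Toft~\cite{HT}]\label{HTC}
If $r$ is the Ramsey number of $(K_{k_1},\dots,K_{k_t})$ and $n\ge r$, then $sat(n,\Rm(K_{k_1},\dots,K_{k_t}))=(r-2)n-\binom{r-1}{2}$.
\end{conj}

For two triangles and $n\ge56$, this was confirmed by Chen, Ferrara, Gould, Magnant and Schmitt~\cite{CFGMS}. Song~\cite{Song} recently showed that, up to an additive constant, it would follow from a conjectured bound on the minimum degree. The analogous problem has been studied for matchings by Ferrara, Kim and Yeager~\cite{FKY}, and for a clique and a star by Davenport, Song and Yang~\cite{DSY}. For a triangle and the family $\T_k$ of all $k$-vertex trees, Rolek and Song~\cite{RS} obtained the two theorems below. Song and Zhang~\cite{SZ} later proved bounds of the second kind for larger cliques.

\begin{thm}[\cite{RS}]\label{T4}
If $n\ge18$, then $sat(n,\Rm(K_3,\T_4))=\lfloor 5n/2\rfloor$.
\end{thm}

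\begin{thm}[\cite{RS}]\label{Tk}
Let $k\ge5$, $m=\lceil k/2\rceil$ and $n\ge 2k+m(m+1)-2$. Then
\[
\frac{m+3}{2}\,n-c_k\le sat(n,\Rm(K_3,\T_k))\le\frac{m+3}{2}\,n+C_k,
\]
where $c_k=\frac{m+3}{2}k-2$ and $C_k=2k^2-6k+\frac32-m\left(k-\frac m2-1\right)$.
\end{thm}

Our purpose is to give a simpler proof of both theorems. There are three savings over~\cite{RS}. First, the three constructions there, which are checked separately, are replaced by one (Lemma~\ref{build}). Second, the lower bound in Theorem~\ref{Tk} comes from a short count around one vertex (Lemma~\ref{count}), which is valid for every admissible partition in the sense defined below. Third, the lower bound in Theorem~\ref{T4} was proved by a nested case analysis with more than twenty recolorings. We keep the opening step of that proof, which identifies the red graph as a blow-up of $C_5$. We then find, by counting, two adjacent vertices of degree three with the same other neighbors. This pair restricts the graph so much that two rearrangements of the partition finish the proof. The only result used without proof is Theorem~\ref{DH}, on $K_3$-saturated graphs, which is also quoted in~\cite{RS}.

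From now on $k\ge4$, and \emph{saturated} on its own means $\Rm(K_3,\T_k)$-saturated. Let $\PP$ be a partition of $V(G)$, and let $P(v)$ denote the part containing $v$. An edge of $G$ is a \emph{cross edge} if its ends lie in different parts. The \emph{cross graph} is the spanning subgraph formed by the cross edges. We call $\PP$ \emph{admissible} if every part has at most $k-1$ vertices and the cross graph is triangle-free.

\medskip\noindent\textbf{Remark.} We have $G\not\to(K_3,\T_k)$ if and only if $G$ has an admissible partition. Indeed, a coloring with no red $K_3$ and no blue member of $\T_k$ gives the partition into blue components. Conversely, given the partition, color the cross edges red and the others blue. Hence $G$ is saturated exactly when $G$ has an admissible partition and no $G+e$ has one.

\medskip
The lower bounds use saturation only through the next lemma. For partitions into blue components, versions of (a) and (b) appear in~\cite{RS} and in~\cite{SZ}, where the cross graph is studied explicitly. The move in (c) is modeled on a recoloring used in both papers.

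\begin{lem}\label{basic}
Let $G$ be saturated, and let $H$ be the cross graph of any admissible partition $\PP$ of $G$.
\begin{itemize}
\item[(a)] Every part is a clique, and any two non-adjacent vertices of $G$ have a common neighbor in $H$.
\item[(b)] If two parts have at most $k-1$ vertices in total, then merging them gives an admissible partition, and they are complete to each other.
\item[(c)] If $N_H(u)$ is a nonempty subset of a part $D$, then $N_H(u)=D$. If moreover $|D|\le k-2$, then every vertex outside $D\cup P(u)$ has a neighbor in $P(u)\less u$.
\item[(d)] If $X\subseteq V(G)$ and all components of $G[X]$ and of $G\less X$ have at most $k-1$ vertices, then $X$ is complete to $V(G)\less X$.
\end{itemize}
\end{lem}

\begin{proof}
If a non-edge $uv$ violated (a), then $\PP$ would be admissible for $G+uv$. Merging parts creates no cross edge, so (b) follows from (a).

In (c), no vertex of $D$ has a common $H$-neighbor with $u$, so $N_H(u)=D$ by (a). If $|D|\le k-2$, move $u$ into $D$. All cross edges at $u$ now go to the single part $P(u)\less u$, so the new partition is admissible. A vertex outside $D\cup P(u)$ is not adjacent to $u$, and (a) for the new partition gives it a neighbor in $P(u)\less u$.

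In (d), the components form an admissible partition whose cross graph is bipartite with sides $X$ and $V(G)\less X$. Vertices on opposite sides have no common neighbor in this graph, so they are adjacent by (a).
\end{proof}

Section~\ref{sec:K3} contains the facts about $K_3$-saturated graphs and cross graphs that the two proofs need. Theorem~\ref{T4} is proved in Section~\ref{sec:T4}, and Theorem~\ref{Tk} in Section~\ref{sec:Tk}.

\section{$K_3$-saturated graphs and cross graphs}\label{sec:K3}

A graph is \emph{$K_3$-saturated} if it is triangle-free and any two non-adjacent vertices have a common neighbor.

\begin{thm}[Duffus and Hanson~\cite{DH}]\label{DH}
A $K_3$-saturated graph with $n\ge10$ vertices and minimum degree $3$ has at least $3n-15$ edges.
\end{thm}

Given disjoint nonempty sets $A,B,C$ and two further vertices $y,z$, let $J=J(A,B,C)$ be the graph obtained by arranging
\[
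\{y\},\quad A,\quad \{z\},\quad C,\quad B
\]
in cyclic order and joining consecutive sets completely. As a blow-up of $C_5$, it is $K_3$-saturated. If it has $n$ vertices, then
\begin{equation}\label{eJ}
e(J)=2|A|+|B|+|C|+|B||C|=2n-5+(|B|-1)(|C|-1).
\end{equation}
The next lemma is a form of an observation in~\cite[Section 2]{RS}. We include its proof.

\begin{lem}\label{shape}
Let $R$ be $K_3$-saturated with $\delta(R)\le2$. Then either some set of at most three vertices meets every edge of $R$, or $R=J(A,B,C)$ with $|B|,|C|\ge2$.
\end{lem}

\begin{proof}
If $\delta(R)\le1$, then $R$ is a star. Otherwise some vertex has exactly two neighbors $y,z$. These are non-adjacent, and every other vertex is adjacent to at least one of them. Let $A$, $B$ and $C$ consist of the vertices adjacent to both, to $y$ only, and to $z$ only. The sets $A\cup B$ and $A\cup C$ are independent. Thus a vertex of $B$ and a vertex of $C$ have no common neighbor, and so $B$ is complete to $C$. Each of $\{y,z\}\cup B$ and $\{y,z\}\cup C$ meets every edge, and the lemma follows.
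\end{proof}

Our saturated graphs are obtained by adding disjoint cliques to $J$. The two extremal graphs found in~\cite{RS} for $k=4$ are instances of this construction.

\begin{lem}\label{build}
Let $J=J(A,B,C)$ with $|B|=k-2$, and let $Y\subseteq C$. Assume that either $|C|\ge k$, or $|C|=k-1$ and $|Y|\ge2$. Let $\PP$ be a partition of $V(J)$ into parts of size at least $k/2$ and at most $k-1$, two of which are $\{z\}\cup B$ and $\{y\}\cup Y$. Then the graph $G$ obtained from $J$ by turning each part into a clique is saturated.
\end{lem}

\begin{proof}
Every part is independent in $J$, so $\PP$ is admissible with cross graph $J$. Since $J$ is $K_3$-saturated, $\PP$ is not admissible for any $G+e$. A partition admissible for $G+e$ is admissible for $G$, so it suffices to show that every admissible partition $\PP'$ of $G$ equals $\PP$. Note that a clique meets at most two parts of $\PP'$.

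The clique $K=\{z\}\cup B$ has $k-1$ vertices and is complete to $C$. Suppose that it meets two parts of $\PP'$. These two parts must then cover $K\cup C$. Hence $|C|=k-1$ and their union is exactly $K\cup C$, so $y$ lies in a third part. As $\{y\}\cup Y\cup B$ is a clique, $Y\cup B$ lies in one part. This is impossible, because $|Y\cup B|\ge k$.

Therefore $K$ is a part of $\PP'$. Every other part of $\PP$ forms a clique with some vertex of $K$, and so lies within a part of $\PP'$. Any two parts of $\PP$ have at least $k$ vertices in total, so $\PP'=\PP$.
\end{proof}

A cross graph need not be $K_3$-saturated, since Lemma~\ref{basic}(a) gives no common neighbor for two vertices in the same part. It nevertheless has at least $2n-O(k)$ edges. The weights in the proof are of the kind used by Day~\cite{Day} and by Song and Zhang~\cite{SZ}.

\begin{lem}\label{count}
If $H$ is the cross graph of an admissible partition of a saturated graph on $n$ vertices, then $e(H)\ge 2n-2k-1$.
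\end{lem}

\begin{proof}
In this proof, degrees and adjacency refer to $H$. Let $u$ be a vertex of minimum degree $d$. We may assume that $d\le3$. Put $S=P(u)\cup N_H(u)$. By Lemma~\ref{basic}(a), every vertex outside $S$ has a neighbor in $N_H(u)$. Give each vertex outside $S$ weight $1$ for each neighbor in $S$ and weight $\frac12$ for each other neighbor. If each receives total weight at least $2$, then, counting also the edges at $u$,
\[
e(H)\ge d+2(n-|S|)\ge 2n-2k+2-d\ge 2n-2k-1.
\]

So assume that some $w\notin S$ has exactly one neighbor $y$ in $S$, necessarily in $N_H(u)$, and at most one other neighbor. If $d=1$, then Lemma~\ref{basic}(c) gives $w$ a second neighbor in $S$. Hence $d=2$, say $N_H(u)=\{y,z\}$ and $N_H(w)=\{y,x\}$ with $x\notin S$. Since $H$ is triangle-free, neither $x$ nor $z$ is adjacent to $y$. As $x\notin S$, it follows that $x$ is adjacent to $z$.

Let $L$ be the set of vertices outside $\{x,y,z\}\cup N_H(y)$. By Lemma~\ref{basic}(a), $z$ is adjacent to all of $L\less P(u)$, and $x$ is adjacent to all of $L\less P(w)$. Since $P(u)\ne P(w)$, every vertex of $L$ is adjacent to $x$ or $z$. None is adjacent to both, so $L\subseteq(P(u)\less u)\cup(P(w)\less w)$ and $|L|\le 2k-4$. Counting the edges at the independent set $N_H(y)$, the edges from $L$ to $\{x,z\}$, and the edge $xz$, we get
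\[
e(H)\ge 2(n-3-|L|)+|L|+1=2n-5-|L|\ge 2n-2k-1.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{T4}}\label{sec:T4}

Let $k=4$ and $n\ge18$. For the upper bound, apply Lemma~\ref{build} on $n$ vertices, with $(|C|,|Y|)=(4,1)$ if $n$ is odd and $(|C|,|Y|)=(3,2)$ if $n$ is even. Take all parts other than $\{z\}\cup B$ and $\{y\}\cup Y$ to have two vertices. By~\eqref{eJ}, the numbers of edges are, respectively,
\[
(2n-2)+3+\frac{n-3}{2}=\frac{5n-1}{2}\qquad\text{and}\qquad(2n-3)+6+\frac{n-6}{2}=\frac{5n}{2}.
\]

For the lower bound, suppose that $G$ is a saturated graph on $n$ vertices with $e(G)<\lfloor5n/2\rfloor$, so that $2e(G)\le5n-2$. Choose an admissible partition $\PP$ with as many parts as possible. Let $H$ be its cross graph, and let $s$ be the number of \emph{singletons}, that is, parts of size one.

\claim{1}{We have $s\le1$, and if $\{v\}$ is a singleton, then $d_G(v)\ge3$.}

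\begin{proof}
Call a part small if it has at most two vertices. By Lemma~\ref{basic}(b), a singleton is complete to every other small part. If there are two singletons, then there is no third small part, as $H$ is triangle-free. If $\{v\}$ is the only singleton and $d_G(v)\le2$, then again there are at most two small parts. In either case, merging the small parts gives an admissible partition with at most one small part. Its parts contain $n$ edges if $3\mid n$, and $n-1$ edges otherwise. By Lemma~\ref{count}, $e(G)\ge45$ if $n=18$, and $e(G)\ge3n-10$ if $n\ge19$. Both contradict $2e(G)\le5n-2$.
\end{proof}

Extend $H$ to a $K_3$-saturated graph $R$ on $V(G)$. By Lemma~\ref{basic}(a), $R$ is a subgraph of $G$. Call the edges of $R$ \emph{red} and the other edges of $G$ \emph{blue}. The components of the spanning blue subgraph form an admissible partition refining $\PP$. By the choice of $\PP$, they are exactly the parts of $\PP$. Let $t$ be the number of blue triangles. The blue degrees sum to at least $n-s+3t$, and so
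\begin{equation}\label{red}
2e(R)+3t\le4n-2+s.
\end{equation}

\claim{2}{$R=J(A,B,C)$ with $|B|,|C|\ge2$.}

\begin{proof}
By~\eqref{red} and (1), $e(R)<2n\le 3n-15$. Hence $\delta(R)\le2$ by Theorem~\ref{DH}. If a set $X$ of three vertices met every red edge, then $G\less X$ would be entirely blue, and Lemma~\ref{basic}(d) would give $e(G)\ge3(n-3)\ge5n/2$. Now apply Lemma~\ref{shape}.
\end{proof}

Let $y,z$ be as in the definition of $J$, and put $q=(|B|-1)(|C|-1)$. By~\eqref{eJ} and~\eqref{red},
\begin{equation}\label{budget}
2q+3t\le8+s.
\end{equation}

\claim{3}{Some part of $\PP$ consists of two vertices of $A$.}

\begin{proof}
Suppose not. The vertices of $A$ all have the same red neighbors. So in a part containing two of them, the third vertex is joined in blue to both, and the part is a blue triangle. Now let $v\in A$ lie in no blue triangle. Then $v$ is the only vertex of $A$ in $P(v)$. Since $d_R(v)=2$, it follows from (1) that $v$ has a blue neighbor, which must lie in $B\cup C$. Therefore $|A|\le|B|+|C|+3t$. Also $|B|+|C|\le q+3$, because $(|B|-2)(|C|-2)\ge0$. By~\eqref{budget},
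\[
n=2+|A|+|B|+|C|\le8+2q+3t\le17,
\]
a contradiction.
\end{proof}

Fix such a part $Q=\{a,a'\}$. Then $N_G(a)=\{a',y,z\}$ and $N_G(a')=\{a,y,z\}$. Put $Y=P(y)\less y$ and $Z=P(z)\less z$. The situation is symmetric under exchanging $(y,Y,B)$ with $(z,Z,C)$.

\claim{4}{$\emptyset\ne Y\subseteq C$, $\emptyset\ne Z\subseteq B$, and $s=0$.}

\begin{proof}
If $P(y)=P(z)$, then Lemma~\ref{basic}(c) with $u=a$ shows that this part is $\{y,z\}$, and then that $a'$ is adjacent to every vertex of $B$, which is false. So $P(y)\ne P(z)$. If $Y=\emptyset$, merge $\{y\}$ with $Q$. The only cross edge at $a$ is then $az$, so $Z=\emptyset$ by Lemma~\ref{basic}(c), contrary to $s\le1$. Thus $Y\ne\emptyset$, and likewise $Z\ne\emptyset$. A singleton would be complete to $Q$, and hence be $\{y\}$ or $\{z\}$, so $s=0$.

A vertex $v\in Y$ is not adjacent to $a$, and their common neighbor in $H$ can only be $z$. So $v\in A\cup C$. If $v\in A$, then $N_H(v)=\{z\}$, and Lemma~\ref{basic}(c) gives $Z=\emptyset$. Hence $Y\subseteq C$, and likewise $Z\subseteq B$.
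\end{proof}

\claim{5}{If $|Y|=1$ and $|B|\le3$, then $B=Z$.}

\begin{proof}
Let $Y=\{y_1\}$, and suppose that $B^*=B\less Z$ is nonempty. The sets $\{y\}\cup B^*$ and $\{z\}\cup Z$ have at most three vertices each and at most five in total. Add $y_1$ to one that has at most two. Use the two resulting sets as parts in place of $P(y)$ and $P(z)$, and remove the vertices of $B^*$ from their old parts. Consider the cyclic sequence
\[
\{y\},\quad A,\quad\{z\}\cup B^*,\quad C,\quad Z,
\]
in which $y_1$ is transferred from $C$ to $A$ if it was placed with $z$. Every cross edge of the new partition joins consecutive sets. Indeed, the cross edges at $B^*$ go to $A\cup C$. Those at $y_1$ go to $\{z\}\cup Z$ if $y_1$ was placed with $y$, and to $\{y\}\cup B^*$ otherwise. All remaining cross edges belong to $H$, and hence to $J$.

Since $C_5$ is triangle-free, the new partition is admissible. But a vertex of $B^*$ is adjacent to neither $a$ nor $z$, and now shares a part with $y$. So it has no common neighbor with $a$ in the new cross graph, contrary to Lemma~\ref{basic}(a).
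\end{proof}

By (4) and~\eqref{budget}, $2q+3t\le8$. If $|Y|=|Z|=1$, then (2), (5) and symmetry give $|B|,|C|\ge4$, so $q\ge9$, which is impossible. We may therefore assume that $|Z|=2$. Then $P(z)$ is a blue triangle, so $q\le2$ and $|B|,|C|\le3$. If $|Y|=1$, then $B=Z$ by (5). If $|Y|=2$, then $P(y)$ is a second blue triangle, so $q=1$ and $|B|=|C|=2$. Thus $B=Z$ in both cases.

Choose $y_1\in Y$ and let $X=\{y,z\}\cup(C\less y_1)$. If $|Y|=2$, then $|X|=3$. If $|Y|=1$, then $|X|\le4$ and $y$ is isolated in $G[X]$. The graph $G\less X$ consists of the blue graph $G[A]$ and the three vertices of $Z\cup\{y_1\}$, which by (4) have no neighbor in $A$. So all components of $G[X]$ and $G\less X$ have at most three vertices. By Lemma~\ref{basic}(d), $a$ is adjacent to every vertex of the nonempty set $C\less y_1$. This contradicts $N_G(a)=\{a',y,z\}$, and Theorem~\ref{T4} is proved.\qed

\section{Proof of Theorem~\ref{Tk}}\label{sec:Tk}

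Let $k,m,n$ be as in the theorem. If an $n$-vertex graph $G$ has a partition $\PP$ into cliques with cross graph $H$, then
\begin{equation}\label{total}
e(G)=e(H)+\frac{m-1}{2}\,n+\frac12\sum_{D\in\PP}|D|(|D|-m).
\end{equation}

For the upper bound, take $J(A,B,C)$ with $|B|=k-2$, $|C|=k-1$ and $|A|=n-2k+1$. The set $\{y\}\cup A\cup C$ has $n-k+1\ge m^2-1$ vertices. It can therefore be split into parts of sizes $m$ and $m+1$, with at most $m-1$ parts of size $m+1$. As $3\le m\le k-2$, we can arrange that the part containing $y$ is $\{y\}\cup Y$ with $Y\subseteq C$ and $|Y|\ge2$. Adding the part $\{z\}\cup B$, we obtain a saturated graph $G$ from Lemma~\ref{build}. By~\eqref{eJ} and~\eqref{total},
\begin{align*}
e(G)-\frac{m+3}{2}\,n&\le(k-2)(k-3)-5+\frac{(k-1)(k-1-m)}{2}+\frac{m^2-1}{2}\\
&=C_k-k-\frac{(k-1)(k-1-m)}{2}<C_k.
\end{align*}

For the lower bound, let $G$ be any saturated graph on $n$ vertices, and take an admissible partition with as few parts as possible. Since $2(m-1)\le k-1$, Lemma~\ref{basic}(b) shows that at most one part $D$ has fewer than $m$ vertices. For this part, $|D|(|D|-m)\ge-m^2/4$. By Lemma~\ref{count} and~\eqref{total},
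\[
e(G)\ge\frac{m+3}{2}\,n-\left(2k+1+\frac{m^2}{8}\right).
\]
Finally, $k\ge2m-1$ and $m\ge3$ give
\[
c_k-\left(2k+1+\frac{m^2}{8}\right)=\frac{(m-1)k}{2}-3-\frac{m^2}{8}\ge\frac{7m^2-12m-20}{8}>0.
\]
This proves Theorem~\ref{Tk}.\qed

\bigskip\noindent\textbf{Conclusion.} Section~\ref{sec:Tk} improves both constants in Theorem~\ref{Tk}, and it relies on no outside result. Theorem~\ref{DH} is used once, in claim (2), and is needed there only for $18\le n\le24$. To see this, let $R$ be $K_3$-saturated with $\delta(R)\ge3$ and $e(R)\le2n-1$. The sum of $1/d_R(u)+1/d_R(v)$ over all edges $uv$ is $n$, so some term exceeds $\frac12$. For that edge, $S=N_R(u)\cup N_R(v)$ has at most eight vertices. As observed in~\cite[Section 2]{RS}, every vertex outside $S$ has two neighbors in $S$. The weights of Lemma~\ref{count} then give $e(R)\ge|S|-1+\frac52(n-|S|)\ge\frac52n-13$, and hence $n\le24$.

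\end{document}
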